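\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\Ex}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\title{The Approximability Curve of Signaling in Zero-Sum Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal observes the state of a Bayesian zero-sum game and sends a public signal, aiming to maximize the row player's equilibrium payoff. Dughmi showed that this problem is hard, and later work excluded approximations with a small constant error. We determine how much of the optimum can be secured efficiently. For explicit games of size $n$ with payoffs in $[0,1]$ and optimal value $v$, the answer is
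\[ \frac{v^{3/2}\,\log\frac{2}{1-v}}{\log n}. \]
A deterministic algorithm running in time $n^{O(t)}$ attains $t$ times this quantity, or a constant fraction of $v$ if that is smaller. Conversely, suppose that randomized algorithms need time $2^{m^{1-o(1)}}$ for 3SAT with $m$ clauses. Then no polynomial-time algorithm gains a factor $(\log n)^{\Omega(1)}$ over this quantity at any $v\ge 2^{-(\log n)^{1-\Omega(1)}}$, and the tradeoff with running time is also essentially optimal.

For constant $v$, the Parameterized Inapproximability Hypothesis gives the exact order. In polynomial time one can secure $C/\log n$ for every constant $C$, but not $\omega(1/\log n)$, even when the optimum is $0.99$. We also show that every constant-factor approximation is NP-hard for nonnegative payoffs, which answers a question of Rubinstein.
\end{abstract}

\section{Introduction}

A party who knows more than the players of a game can influence its outcome by choosing what to announce. This is so even when the game is zero-sum and both players hear every announcement.

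For an example, suppose that a safe travels along one of $K$ routes and opens with one of $K$ combinations, both chosen uniformly and independently. A thief guesses the combination, and a guard watches one route. The thief wins if her guess is right and the guard is on the wrong route. If nothing is announced, she wins with probability less than $1/K$. If everything is announced, she never wins. If only the combination is announced, she wins with probability $1-1/K$. Nearly the whole range of payoffs can therefore depend on finding the right partial disclosure.

Dughmi \cite{Dughmi} asked whether the best disclosure policy, or \emph{signaling scheme}, can be computed. Assuming hardness of planted clique, he ruled out exact optimization for explicit zero-sum games, and a small constant additive error for implicit ones. The second conclusion was extended to explicit games by Bhaskar, Cheng, Ko and Swamy \cite{BCKS} under the planted clique assumption, and by Rubinstein \cite{Rubinstein} through a subexponential reduction from 3SAT. These results leave open how much an efficient principal has to lose. If the best scheme lets the row player win with probability $v$, what winning probability can be arranged in polynomial time?

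\subsection*{Results and Techniques}

We answer this question with matching bounds. Let $n$ bound the numbers of states and strategies, let payoffs lie in $[0,1]$, and put
\[ \psi(v)=v^{3/2}\log\frac{2}{1-v}. \]
Thus $\psi(v)=\Theta(v^{3/2})$ unless $v$ is close to $1$.

Our main result is Theorem~\ref{thm:main}. Fix $0<c<1$. For all $v\ge2^{-(\log n)^c}$, telling optimal value at least $v$ from optimal value at most $\psi(v)/(\log n)^c$ takes time $n^{(\log n)^{1-c-o(1)}}$. The assumption is the randomized Satisfiability Hypothesis, also called Weak ETH. Theorem~\ref{thm:alg} gives an algorithm with the matching tradeoff. Three special cases of the lower bound are the following.
\begin{itemize}
\item For $c$ near $0$: every constant additive error below the trivial error $1$ requires time $n^{(\log n)^{1-o(1)}}$. The results above concern one small constant.
\item For $c$ near $1$: the best value attainable in polynomial time is $\psi(v)/(\log n)^{1-o(1)}$.
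\item For small $v$: no polynomial-time algorithm has multiplicative ratio $2^{(\log n)^{1-\delta}}$, for any $\delta>0$.
\end{itemize}
Theorem~\ref{thm:exact} removes the $o(1)$ for constant $v$, under the Parameterized Inapproximability Hypothesis. It also shows, assuming only that $k$-Clique has no randomized FPT algorithm, that the factor $\log n$ in the algorithm's guarantee cannot be replaced by $o(\log n)$. Theorem~\ref{thm:np} gives NP-hardness of every constant ratio. All our hard games have payoffs in $\{0,1\}$ and a uniform prior.

The exponent $3/2$ arises as follows. Against a fixed column, the payoff is bilinear in the posterior and the row player's strategy, so it becomes linear once either side is fixed to a point. We show that a payoff of $v$ must be spread over probability about $\sqrt v$ on at least one of the two sides. Hence about $(\log n)/\sqrt v$ one-sided solutions serve all the columns. Mixing them loses a factor equal to their number, which leaves $v^{3/2}/\log n$.

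The hard games force this loss. States and rows carry partial assignments to a formula, each tagged with an index, and the row player is paid when they are consistent. The column player restricts payment to a $\sqrt v$ fraction of the indices on each side, and can exclude any $(\log n)/\sqrt v$ of them. The main step is a sampling argument. If the formula is far from satisfiable, then for \emph{every} row strategy there are few indices whose exclusion leaves each state consistent with very little of that strategy.

\subsection*{Additional Related Work}

Cheng et al.\ \cite{Cheng} gave a quasipolynomial additive approximation scheme by sampling sparse posteriors. An additive FPTAS is NP-hard \cite{BCKS,Rubinstein}. Rubinstein also proved NP-hardness of one constant multiplicative ratio, using payoffs of both signs, and asked about nonnegative payoffs. His quasipolynomial lower bound was stated under ETH. That hypothesis has recently been refuted (see \cite{MIT}), but his reduction still gives $n^{(\log n)^{1-o(1)}}$ under the Satisfiability Hypothesis. Golowich \cite{Golowich} studies the related problems of Nash equilibria and free games as the additive error vanishes.

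We use several existing ideas. Masking an assignment so that the posteriors average to a known prior is from \cite{Rubinstein}. Letting the opponent punish concentrated distributions goes back to Alth\"ofer \cite{Althofer}, and appears in \cite{Dughmi,BCKS,Rubinstein}. Consistency tests on random sets of clauses are from \cite{AIM,CCK,DM}. The closest of these is the work of Dinur and Manurangsi \cite{DM}, who obtain soundness $K^{-1+o(1)}$ with $K$ sets through an agreement theorem. For large $K$ the factor $K^{o(1)}$ would overwhelm our $\log n$, and the sampling argument avoids it.

Theorem~\ref{thm:exact} builds on the hashing and templates which Guruswami and Ren \cite{GR} use to prove $\log n/\log\log n$ hardness for parameterized set cover (see also \cite{LZ}). It also uses a linear encoding in the style of Lin \cite{Lin}, and a coloring argument for bounded-degree structures in the style of H\"aggkvist and Hell \cite{HH}. Our algorithm combines the dual view of signaling from \cite{BCKS} with approximate separation \cite{CV} and a greedy exponential potential \cite{Young}.

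\section{Preliminaries}

\subsection{Games}

A Bayesian zero-sum game has a finite set $\Theta$ of states, a prior $\lambda$ on $\Theta$, and finite sets of rows and columns. We write $A_j(\theta,i)\in[0,1]$ for the row player's payoff in state $\theta$ when row $i$ meets column $j$. Thus each column $j$ is a matrix $A_j$ indexed by states and rows. All numbers are rational and listed explicitly.

The \emph{size} $n\ge2$ of the game is the largest of the numbers of states, rows and columns. We may increase the size by duplicating columns. A game is \emph{win-lose} if its payoffs lie in $\{0,1\}$ and its prior is uniform. We write $\log$ for the binary logarithm.

\subsection{Signaling Schemes}

For $x\in\RR_{\ge0}^\Theta$ let
\[ \val(x)=\max_y\min_j x^\intercal A_jy, \]
where $y$ ranges over distributions on rows. This function is monotone and positively homogeneous. When $x$ is a distribution, it is the row player's equilibrium payoff under the common belief $x$.

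A signaling scheme is a randomized map from states to public signals. Let $x_\sigma(\theta)$ be the joint probability of state $\theta$ and signal $\sigma$. Schemes then correspond to decompositions $\lambda=\sum_\sigma x_\sigma$ into nonnegative vectors. The \emph{value} of the scheme is $\sum_\sigma\val(x_\sigma)$, and $\OPT$ is the largest value of any scheme.

The value of a given scheme can be computed by linear programming. So if it is hard to distinguish $\OPT\ge v$ from $\OPT\le s$, it is also hard to find a scheme of value above $s$ when $\OPT\ge v$.

\section{Probe Systems}

\subsection{Hardness Assumptions}

The algorithms in our assumptions may be randomized, with bounded error. The first assumption is the randomized form of the Satisfiability Hypothesis of Stearns and Hunt \cite{SH}. It is unaffected by the refutation of ETH \cite{MIT}.

\begin{assumption}\label{as:sh}
For every $\delta>0$, no algorithm decides 3SAT with $m$ clauses in time $2^{O(m^{1-\delta})}$.
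\end{assumption}

Dinur's PCP theorem \cite{Dinur} gives a constant $\xi\in(0,1)$ and a polynomial-time map from 3CNF formulas with $m$ clauses to 3CNF formulas with $m(\log m)^{O(1)}$ clauses. Satisfiable formulas remain satisfiable. Unsatisfiable formulas become \emph{far}, meaning that every assignment violates at least a $\xi$ fraction of the clauses. Assumption~\ref{as:sh} therefore applies also to distinguishing satisfiable formulas from far ones.

The second assumption is used only in Theorem~\ref{thm:exact}(a). A \emph{2-CSP} has $k$ variables over an alphabet of size $N$, a nonempty set $E$ of pairs of distinct variables, and a set of allowed label pairs for each member of $E$. Its \emph{value} is the largest fraction of $E$ satisfied by one labeling.

\begin{assumption}\label{as:pih}
For every $\zeta\in(0,1)$ and computable $f$, no algorithm running in time $f(k)N^{O(1)}$ distinguishes satisfiable 2-CSPs from those of value at most $\zeta$.
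\end{assumption}

This is the randomized Parameterized Inapproximability Hypothesis \cite{LRSZ}. By parallel repetition, it is equivalent to the same statement for a single $\zeta<1$.

\subsection{Evasive Families and Probe Systems}

We first describe the sets to which the column player will restrict payment.

\begin{definition}
A family of subsets of a ground set is \emph{$(L,p)$-evasive} if the following holds for every set $X$ of at most $L$ elements. There is a distribution over members disjoint from $X$ under which each element is included with probability at most $p$.
\end{definition}

\begin{lemma}\label{lem:evasive}
Given a rational $v\in(0,1)$ and an integer $\ell\ge1$, one can construct an $(L,p)$-evasive family on $[K]$, with $L\le K\le \frac{3\ell}{v(1-v)}$, such that
\[ \frac{p^2}{L}\le\frac{256\,\psi(v)}{\ell}. \]
The family has at most $K^22^{4\ell}$ members, each of size at least $\sqrt v\,K$.
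\end{lemma}

\begin{proof}
Suppose $v\le1/4$. Let $g=\lfloor1/(2\sqrt v)\rfloor\ge1/(4\sqrt v)$, $L=g\ell$ and $K=4g\ell$. Split $[K]$ into $g$ groups of size $4\ell$, and take every set consisting of half of one group. Each such set has density $1/(2g)\ge\sqrt v$. If $|X|\le L$, at least half of the groups contain at most $2\ell$ elements of $X$. Choose one of these groups uniformly, and take a half of it which avoids $X$. This gives $p=2/g$, and $p^2/L=4/(g^3\ell)\le256v^{3/2}/\ell$.

Suppose $v>1/4$. Let $g=\lceil2/(1-v)\rceil\ge3$, $L=\lceil\ell/\log g\rceil$, $K=gL$ and $p=1$. Take the complements of all $L$-element sets. Their density is $1-1/g\ge(1+v)/2\ge\sqrt v$, and their number is at most $(eg)^L\le g^22^{2\ell}$. Finally, $1/L\le(\log g)/\ell\le16\psi(v)/\ell$.
\end{proof}

Our two main reductions both pass through the next object.

\begin{definition}[Probe System]
A probe system consists of:
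\begin{itemize}
\item a finite set $U$ of \emph{items}, partitioned into \emph{classes};
\item a group $\Gamma=\ZZ_2^d$ of \emph{answers}, with $d\ge1$;
\item an efficiently samplable distribution over \emph{probes}, where a probe $\pi$ gives each item $I$ a set $\pi(I)\subseteq\Gamma$ of accepted answers;
\item a nonempty family $\F$ of sets of classes, called \emph{filters}.
\end{itemize}
A set of items \emph{agrees} on a probe if some answer is accepted by all of them. An item \emph{passes} a filter if the filter contains its class.

The system is \emph{$q$-complete} if there is a distribution $\mu$ on items whose support agrees on every probe, and such that $I\sim\mu$ passes each filter with probability at least $q$.

For $\eps\in(0,1]$, the system is \emph{$(T,\eps,L,p)$-sound} if $\F$ is $(L,p)$-evasive, and any $T$ items from distinct classes fail to agree on a random probe with probability at least $\eps$.
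\end{definition}

We assume throughout that $U\neq\emptyset$. A reduction which produces no items rejects its input.

\subsection{From Formulas to Probe Systems}

\begin{lemma}\label{lem:sat}
Let $\Phi$ be a 3CNF formula with $m$ clauses. Let $\F$ be an $(L,p)$-evasive family on $[K]$ whose members have size at least $qK$, and let the integer $\ell$ satisfy $K\le e^{\xi\ell/4}$. In randomized time $\poly(m,2^\ell,|\F|)$ one can build a probe system with filters $\F$, answers $\ZZ_2$ and at most $K2^{3\ell}$ items, such that:
\begin{itemize}
\item if $\Phi$ is satisfiable, the system is $q$-complete;
\item if $\Phi$ is far, then with probability at least $1-e^{-m}$ the system is $(T,\xi/6,L,p)$-sound, where $T=\lceil8m/(\xi\ell)\rceil$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $a\in[K]$, draw a list of $\ell$ independent uniform clauses. Class $a$ consists of the assignments to the variables of this list which satisfy all of its clauses. A probe is a uniform variable of a uniform clause. An item which assigns this variable accepts only the value it assigns, and any other item accepts both answers.

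If $\Phi$ is satisfiable, let $\mu$ be uniform on the $K$ restrictions of one satisfying assignment. This shows $q$-completeness.

Suppose $\Phi$ is far. The probability that some $T$ lists all miss some set of at least $\xi m/2$ clauses is at most
\[ 2^mK^Te^{-\xi T\ell/2}\le2^me^{-\xi T\ell/4}\le e^{-m}. \]
Assume this does not happen, and take $T$ items from distinct classes. Give each variable the value assigned by one of these items, or $0$ if none of them assigns it. At least $\xi m/2$ clauses are violated by this assignment and also occur in one of the $T$ lists. Each such clause is satisfied by one of the items, so it contains a variable on which two items differ. A probe selects such a variable with probability at least $\xi/6$.
\end{proof}

\subsection{From 2-CSPs to Probe Systems}

\begin{lemma}\label{lem:csp}
For every $k\ge2$ and rational $\eta\in(0,1/2]$, there are computable integers $C\ge1/\eta$ and $N_0$ with the following property. Given $\zeta\in(0,1)$ and a 2-CSP with $k$ variables and prime alphabet size $N\ge N_0$, one can build a probe system in randomized time $\poly(N)$. It has at most $N^5$ items, at most $N^3$ filters, and answers $\ZZ_2^B$ for some $B\le C$. With probability at least $0.9$:
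\begin{itemize}
\item if the 2-CSP is satisfiable, the system is $(1-\zeta-\eta)$-complete;
\item if its value is at most $\zeta$, the system is $(B+1,\frac12,L,1)$-sound, where $L=\lfloor(\log N)/C\rfloor$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:csp}.

\section{Zero-Sum Games}

We can now state the results. The first two give the approximability curve, together with its dependence on running time.

\begin{theorem}\label{thm:main}
Fix $0<c<1$ and $0<\delta<1-c$. Let $v=v(n)$ be rational and computable in time $\poly(n)$, with
\[ 2^{-(\log n)^c}\le v<1\qquad\text{and}\qquad\frac{\psi(v)}{(\log n)^c}<v \]
for all large $n$. Under Assumption~\ref{as:sh}, no randomized algorithm running in time $O\big(n^{(\log n)^{1-c-\delta}}\big)$ distinguishes win-lose games of size $n$ with $\OPT\ge v$ from those with $\OPT\le\psi(v)/(\log n)^c$.
\end{theorem}

The second condition on $v$ says only that the two cases are disjoint.

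\begin{theorem}\label{thm:alg}
There are an absolute constant $c_0>0$ and a deterministic algorithm with the following guarantee. Given a game of size $n$, an integer $t\ge1$, and a rational $v\in(0,1)$ with $\OPT\ge v$, it outputs a signaling scheme of value at least
\[ c_0\min\Big\{v,\ \frac{t\,\psi(v)}{\log n}\Big\}. \]
Its running time is $n^{O(t)}$ times a polynomial in the input length.
\end{theorem}

In particular, the problem in Theorem~\ref{thm:main} can be solved in time $n^{O((\log n)^{1-c})}$ whenever $\psi(v)/(\log n)^c<c_0v$. For large $n$, this covers all $v$ bounded away from $1$.

For constant $v$, Theorem~\ref{thm:alg} attains any constant multiple of $1/\log n$ in polynomial time. The next theorem shows that this is exactly the limit.

\begin{theorem}\label{thm:exact}
Let $g(n)=o(\sqrt{\log n})$ be positive, computable, nondecreasing and unbounded. The following problems on win-lose games have no randomized polynomial-time algorithm.
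\begin{enumerate}
\item[(a)] Under Assumption~\ref{as:pih}, for any constant $v\in(0,1)$: distinguishing $\OPT\ge v$ from $\OPT\le g(n)/\log n$.
\item[(b)] Unless $k$-Clique has a randomized FPT algorithm: distinguishing $\OPT\ge1/g(n)$ from $\OPT\le g(n)/\log n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:np}
It is NP-hard to approximate $\OPT$ in win-lose games within any constant factor.
\end{theorem}

Theorem~\ref{thm:alg} is proved in Section~\ref{sec:alg}, and Theorem~\ref{thm:np} in Appendix~\ref{app:np}. The other two theorems use the following game.

\begin{definition}[Masked Game]
Fix a probe system, an integer $h\ge1$, and a nonempty family $\G$ of subsets of $[K]$. The \emph{null probe} is the probe on which every item accepts only $0$. Independently for each $b\in[K]$ and $i\in[h]$, let $\pi_{b,i}$ be the null probe with probability $1/2$, and a random probe of the system otherwise.
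\begin{itemize}
\item The states are the pairs $(b,\omega)\in[K]\times\Gamma^h$, with the uniform prior. We call $b$ the \emph{index} of the state.
\item The rows are the pairs $(I,s)\in U\times\Gamma^h$. We call $s$ the \emph{mask}. The class of the row is the class of $I$.
\item The columns are the pairs $(F,G)\in\F\times\G$.
\end{itemize}
Row $(I,s)$ \emph{matches} state $(b,\omega)$ if $\omega_i-s_i\in\pi_{b,i}(I)$ for every $i\in[h]$. The payoff is $1$ if the row matches the state, $I$ passes $F$, and $b\in G$. Otherwise the payoff is $0$.
\end{definition}

\begin{lemma}\label{lem:complete}
If the system is $q$-complete and every member of $\G$ has size at least $q'K$, then $\OPT\ge qq'$.
\end{lemma}

\begin{lemma}\label{lem:sound}
Suppose that the system is $(T,\eps,L,p)$-sound, that $\G$ is $(L,p)$-evasive with $1\le L\le K$, and that $K^{T+1}\le e^{\eps h/4}$. Let $R$ be the number of rows. Then with probability at least $1-2^{-h}$,
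\[ \OPT\le\frac{96\ln R}{\eps h}\cdot\frac{Tp^2}{L}. \]
\end{lemma}

We derive the theorems first, and then prove the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi$ be a formula which is satisfiable or far, with a large number $m$ of clauses. Set
\[ \ell=\big\lceil m^{1/(2-c-\delta/2)}\big\rceil,\qquad n=2^{9\ell},\qquad v=v(n). \]
The two conditions on $v$ give $\log\frac1{v(1-v)}=O(\ell^c)$. So the family $\F$ of Lemma~\ref{lem:evasive} has $\log K=O(\ell^c)$. Apply Lemma~\ref{lem:sat} with $q=\sqrt v$, which gives $T=O(\ell^{1-c-\delta/2})$. Form the masked game with $h=\ell$ and $\G=\F$. It has $K2^\ell$ states, at most $K2^{4\ell}$ rows, and at most $K^42^{8\ell}$ columns. Each count is at most $n$, and we pad the size to exactly $n$.

If $\Phi$ is satisfiable, Lemma~\ref{lem:complete} gives $\OPT\ge v$. Suppose $\Phi$ is far. Since $(T+1)\ln K=O(\ell^{1-\delta/2})=o(h)$, Lemma~\ref{lem:sound} applies. As $\ln R=O(h)$, with probability $1-o(1)$ we get
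\[ \OPT=O\Big(\frac{T\psi(v)}{\ell}\Big)=O\Big(\frac{\psi(v)}{\ell^{c+\delta/2}}\Big). \]
For large $m$ this is below $\psi(v)/(\log n)^c$.

Building the game and running the supposed algorithm takes time $2^{O(\ell^{2-c-\delta})}=2^{m^{1-\Omega(1)}}$. This contradicts Assumption~\ref{as:sh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take a 2-CSP and parameters $\zeta,\eta$ to be chosen below. By adding unusable labels, we may assume that $N$ is prime and exceeds any desired computable function of $k$ and $\eta$. Apply Lemma~\ref{lem:csp}. Let $h=\lfloor(\log N)/B\rfloor$ and $K=\lceil1/\eta\rceil L\le\log N$, and let $\G$ consist of the complements of the $L$-element subsets of $[K]$. The masked game has size at most $N^6$, and we pad it to $n=N^6$.

If the 2-CSP is satisfiable, Lemma~\ref{lem:complete} gives $\OPT\ge(1-\zeta-\eta)(1-\eta)$ with probability at least $0.9$. Suppose its value is at most $\zeta$. For large $N$ we have $K^{B+2}\le e^{h/8}$, so Lemma~\ref{lem:sound} gives
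\[ \OPT=O(B^2/L)=O(C^3/\log n) \]
with probability at least $0.8$. For large $N$ this is at most $g(n)/\log n$.

For (a), choose a rational $\zeta=\eta\le(1-v)/3$. For (b), write $k$-Clique as a 2-CSP with $|E|=\binom k2\ge2$, and choose $\zeta=1-1/|E|$ and $\eta=1/(2|E|)$. The satisfiable case then has $\OPT\ge1/(4|E|)$, which is at least $1/g(n)$ for large $N$. In both cases a polynomial-time distinguisher yields the excluded FPT algorithm.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:complete}}

Let $\mu$ witness completeness. For each $b$ and $i$, choose an answer $\alpha_{b,i}$ to $\pi_{b,i}$ which all items in the support of $\mu$ accept. For the null probe this answer is $0$. In state $(b,\omega)$, the principal announces $s=\omega-\alpha_b$. Since $\omega$ is uniform, the signal is independent of $b$.

On signal $s$, the row player draws $I\sim\mu$ and plays $(I,s)$. This row always matches the state. Against column $(F,G)$ she therefore earns $\Pr[I\text{ passes }F]\cdot|G|/K\ge qq'$. \qed

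\subsection{Proof of Lemma~\ref{lem:sound}}

Put $\beta=8\ln R/(\eps h)$ and $z=\lfloor L/(2\beta)\rfloor$. We must show that $\OPT\le12\beta Tp^2/L$. Since $R\ge2^h$, we have $\beta>1$, and so $z\le L\le K$.

Evasiveness with $X=\emptyset$ lets the column player hold the payoff to $p^2$. This suffices when $z=0$. From now on we assume $z\ge1$, so that $z\ge L/(4\beta)$.

Say that a tuple of rows \emph{hits} index $b$ if some state with index $b$ matches $T$ rows of the tuple which lie in distinct classes.

\begin{prop}\label{prop:hit}
With probability at least $1-2^{-h}$, every $z$-tuple of rows hits at most $\beta z$ indices.
\end{prop}

\begin{proof}
Fix $T$ rows from distinct classes, an index $b$, and a coordinate $i\in[h]$. If the masks of these rows are not all equal in coordinate $i$, then no value of $\omega_i$ suits all the rows when $\pi_{b,i}$ is null. If the masks are equal there, then no value suits all the rows when their items fail to agree on $\pi_{b,i}$. In either case, coordinate $i$ prevents a common match with probability at least $\eps/2$. The coordinates are independent. Hence some state with index $b$ matches all $T$ rows with probability at most $e^{-\eps h/2}$.

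A fixed $z$-tuple therefore hits each index with probability at most $z^Te^{-\eps h/2}$, independently across indices. The probability that it hits at least $\lceil\beta z\rceil$ indices is at most
\[ \big(K^{T+1}e^{-\eps h/2}\big)^{\lceil\beta z\rceil}\le e^{-\eps h\beta z/4}=R^{-2z}. \]
A union bound over the $R^z$ tuples gives failure probability at most $R^{-z}\le2^{-h}$.
\end{proof}

Assume the conclusion of Proposition~\ref{prop:hit}, and fix any row strategy $y$. A class is \emph{heavy} if its rows have total probability more than $1/L$ under $y$. There are at most $L$ heavy classes, and we call the rows outside them \emph{light}. An index $b$ is \emph{popular} if some state with index $b$ matches light rows of total probability at least $3T/z$.

\begin{prop}\label{prop:popular}
At most $L$ indices are popular.
\end{prop}

\begin{proof}
Fix a popular index $b$ and a state witnessing this. Draw rows independently from $y$, and collect the classes of the light rows which match the state. While fewer than $T$ classes have been collected, each draw adds a new one with probability at least $3T/z-T/L\ge2T/z$. The expected time to collect $T$ classes is thus at most $z/2$. By Markov's inequality, the first $z$ draws hit $b$ with probability at least $1/2$.

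So a random $z$-tuple hits at least half of the popular indices in expectation. By Proposition~\ref{prop:hit}, there are at most $2\beta z\le L$ popular indices.
\end{proof}

The column player responds to $y$ using evasiveness. He draws $F$ avoiding the heavy classes, and independently draws $G$ avoiding the popular indices. A state with a popular index then pays nothing. In any other state only light rows are paid, and the matching ones have total probability less than $3T/z$. Each of them is paid with probability at most $p^2$. The expected payoff is therefore at most $3Tp^2/z\le12\beta Tp^2/L$ in every state.

Since $y$ was arbitrary, the same bound holds for $\val(x)$ at every posterior $x$, and hence for $\OPT$. \qed

\section{A Matching Algorithm}\label{sec:alg}

This section proves Theorem~\ref{thm:alg}. We first dispose of very small $v$. The uniform row strategy dominates $y/n$ entrywise for every row strategy $y$. Summing over the signals of an optimal scheme gives $\val(\lambda)\ge\OPT/n$. If $v\le(tn)^{-2}$, revealing nothing therefore earns at least $v/n\ge tv^{3/2}$, which suffices. From now on we assume $v>(tn)^{-2}$.

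We rely on two lemmas. The first is the source of the exponent $3/2$.

\begin{lemma}\label{lem:spread}
For $u\in(0,1)$ define
\[
(\kappa,\rho)=\begin{cases}
\big(1/\sqrt u,\ \sqrt u/4\big)&\text{if }u\le3/4,\\[2pt]
\big(\ln\frac1{1-u},\ \frac12\ln\frac1{1-u}\big)&\text{if }u>3/4.
\end{cases}
\]
If a matrix $A$ has entries in $[0,1]$, and distributions $x,y$ satisfy $x^\intercal Ay\ge u$, then
\[ \Ex_{\theta\sim x}\big[e^{-\kappa(Ay)_\theta}\big]\cdot\Ex_{i\sim y}\big[e^{-\kappa(x^\intercal A)_i}\big]\le e^{-\rho}. \]
\end{lemma}

We use this lemma with $u=v/(2-v)$. Then $v/2\le u\le v$ and $1-u\le2(1-v)$. In both cases of the lemma, $\rho/\kappa\ge u/4$ and $\rho=\Omega(\psi(v)/v)$. Choose an integer $k$ between $8\ln n/(t\rho)$ and $8\ln n/(t\rho)+2$, and put
\[ \gamma=\frac{u}{128k}=\Omega\Big(\min\Big\{v,\frac{t\psi(v)}{\log n}\Big\}\Big). \]
Our lower bound on $v$ gives $k=O(n\log n)$. Let $X$ be the finite set of vectors in $[0,1]^\Theta$ whose entries are multiples of $1/\lceil2n/\gamma\rceil$.

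\begin{lemma}\label{lem:price}
Given rational prices $w\in\RR^\Theta_{\ge0}$ with $w^\intercal\lambda\le1$, one can find $x\in X$ with $\val(x)>\gamma\,w^\intercal x$. The running time is $n^{O(t)}$ times a polynomial in the input length.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Consider the linear system
\[ w\ge0,\qquad w^\intercal\lambda\le1,\qquad\gamma\,w^\intercal x\ge\val(x)\quad\text{for all }x\in X. \]
Each constraint has polynomial bit length, and Lemma~\ref{lem:price} lets us find a violated constraint for every $w$. The ellipsoid method \cite{GLS} therefore finds a set $X'\subseteq X$ of polynomial size for which the system is already infeasible. After rescaling $w$, this says that
\[ \min\{w^\intercal\lambda:\ w\ge0,\ w^\intercal x\ge\val(x)\text{ for all }x\in X'\}>\gamma. \]
This program is feasible, as the all-ones vector shows. Solving its dual gives weights $\alpha_x\ge0$ with $\sum_{x\in X'}\alpha_xx\le\lambda$ and $\sum_{x\in X'}\alpha_x\val(x)>\gamma$. Use one signal for each vector $\alpha_xx$, and one more for the remainder of $\lambda$. Payoffs are nonnegative, so this scheme has value more than $\gamma$.
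\end{proof}

\subsection{Proof of Lemma~\ref{lem:spread}}

Both factors are at most $1$, so it suffices to bound one of them by $e^{-\rho}$. Write $f=Ay$ and $g=A^\intercal x$.

Suppose $u\le3/4$. Let $F=\Ex_{\theta\sim x}\min\{1,\kappa f_\theta\}$ and $G=\Ex_{i\sim y}\min\{1,\kappa g_i\}$. The pairs $(\theta,i)$ with $f_\theta<\sqrt u$ contribute at most $\sqrt u\,F$ to $x^\intercal Ay$. The pairs with $g_i<\sqrt u$ contribute at most $\sqrt u\,G$. The remaining pairs have total probability at most $FG$. Hence
\[ u\le\sqrt u\,(F+G)+FG, \]
which forces $\max\{F,G\}\ge0.4\sqrt u$. For $a\ge0$ we have $e^{-a}\le1-(1-1/e)\min\{1,a\}$. So one of the factors is at most $1-\sqrt u/4\le e^{-\rho}$.

Suppose $u>3/4$. By convexity, $e^{-\kappa a}\le1-a+e^{-\kappa}$ for $a\in[0,1]$. The first factor is thus at most $1-u+e^{-\kappa}=2e^{-\kappa}$. This is at most $e^{-\kappa/2}$ because $\kappa\ge\ln4$. \qed

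\subsection{Proof of Lemma~\ref{lem:price}}

Add a dummy state whose prior probability, price and payoffs are all zero.

\begin{prop}\label{prop:cheap}
There are distributions $x^*,y^*$ with $w^\intercal x^*\le2$ and $(x^*)^\intercal A_jy^*\ge u$ for all $j$.
\end{prop}

\begin{proof}
In an optimal scheme, call a signal good if its posterior has value at least $u$. Let $S$ be the total contribution of the good signals to $\OPT$. Their total probability is at least $S$, so $v\le S+(1-S)u$. This gives $S\ge(v-u)/(1-u)=v/2$.

The expected price of the posterior is $w^\intercal\lambda\le1$. Hence some good posterior $x$ has $w^\intercal x\le(2/v)\val(x)$. Scale $x$ by $u/\val(x)$, and put the remaining probability on the dummy state. The resulting distribution $x^*$ has value $u$ and price at most $2u/v\le2$. Let $y^*$ be an optimal row strategy for it.
\end{proof}

A \emph{move} consists of $t$ states, $t$ rows, a distribution $x$ on states, and a distribution $y$ on rows. Let $\hat x$ and $\hat y$ be the empirical distributions of the $t$ states and the $t$ rows. The \emph{gain} of the move at column $j$ is $\hat x^\intercal A_jy+x^\intercal A_j\hat y$, and its \emph{price} is $w^\intercal(x+\hat x)$. For a sequence of moves with total gains $G_j$ and total price $W$, define the potential
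\[ \Psi=\ln\sum_je^{-t\kappa G_j}+\frac{t\rho}{8}\,W. \]

\begin{prop}\label{prop:move}
After any sequence of moves, one can find a further move which lowers $\Psi$ by at least $t\rho/4$, in $n^{O(t)}$ times polynomial time.
\end{prop}

\begin{proof}
Consider the random move with $x=x^*$ and $y=y^*$, whose states and rows are drawn independently from $x^*$ and $y^*$. By Lemma~\ref{lem:spread}, it multiplies each term $e^{-t\kappa G_j}$ by a factor with expectation at most $e^{-t\rho}$. By Jensen's inequality, the first term of $\Psi$ falls by at least $t\rho$ in expectation. The expected price is at most $4$, so the second term rises by at most $t\rho/2$ in expectation. Some move therefore lowers $\Psi$ by at least $t\rho/2$.

To find a move, enumerate all choices of $t$ states and $t$ rows. For each choice, the gains and the price are affine in $(x,y)$, so the new potential is convex in $(x,y)$. Minimize it to within $t\rho/4$ by the ellipsoid method \cite{GLS}, and keep the best move found.
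\end{proof}

Start from the empty sequence, where $\Psi\le\ln n$, and make $k$ such moves. At the end, $\Psi\le\ln n-kt\rho/4\le-kt\rho/8$. Since $\Psi\ge-t\kappa G_j+t\rho W/8$ for every $j$, we obtain
\[ G_j\ge\frac{\rho}{8\kappa}(k+W)\ge\frac{u}{32}(k+W). \]
Let $\bar x$ be the average of the $2k$ distributions $x,\hat x$ in these moves, and define $\bar y$ in the same way. Then $W=2k\,w^\intercal\bar x$. All payoffs are nonnegative, so for every $j$,
\[ \bar x^\intercal A_j\bar y\ge\frac{G_j}{4k^2}\ge\gamma\,(1+2w^\intercal\bar x). \]
Delete the dummy coordinate of $\bar x$, and round the other coordinates down to obtain $x\in X$. This does not raise the price, and it lowers the value by at most $\gamma/2$. Hence $\val(x)>\gamma\,w^\intercal x$. \qed

\section{Conclusion}

Under Assumption~\ref{as:sh}, the value which a polynomial-time principal can guarantee is $\psi(v)/\log n$, up to a factor $(\log n)^{o(1)}$, for all $v\ge2^{-(\log n)^{1-\Omega(1)}}$. Three questions remain.

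First, we do not know the curve when $v$ is polynomially small. It must change somewhere, since revealing nothing earns $v/n$, which exceeds $v^{3/2}$ once $v<n^{-2}$. Second, we removed the factor $(\log n)^{o(1)}$ for constant $v$ under Assumption~\ref{as:pih}, but not along the whole curve. Third, the reductions behind Theorems~\ref{thm:main} and~\ref{thm:exact} are randomized. Basing Theorem~\ref{thm:main} on the deterministic Satisfiability Hypothesis by our method would require an explicit choice of probes satisfying Proposition~\ref{prop:hit}.

\begin{thebibliography}{99}\small

\bibitem{AIM} S. Aaronson, R. Impagliazzo, and D. Moshkovitz. AM with multiple Merlins. In \emph{CCC}, 2014.

\bibitem{Althofer} I. Alth\"ofer. On sparse approximations to randomized strategies and convex combinations. \emph{Linear Algebra Appl.}, 199, 1994.

\bibitem{BCKS} U. Bhaskar, Y. Cheng, Y. K. Ko, and C. Swamy. Hardness results for signaling in Bayesian zero-sum and network routing games. In \emph{EC}, 2016. arXiv:1512.03543.

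\bibitem{CV} R. Carr and S. Vempala. Randomized metarounding. \emph{Random Structures Algorithms}, 20(3), 2002.

\bibitem{CCK} P. Chalermsook, M. Cygan, G. Kortsarz, B. Laekhanukit, P. Manurangsi, D. Nanongkai, and L. Trevisan. From Gap-ETH to FPT-inapproximability: Clique, dominating set, and more. In \emph{FOCS}, 2017.

\bibitem{Cheng} Y. Cheng, H. Y. Cheung, S. Dughmi, E. Emamjomeh-Zadeh, L. Han, and S.-H. Teng. Mixture selection, mechanism design, and signaling. In \emph{FOCS}, 2015. arXiv:1508.03679.

\bibitem{Dinur} I. Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 54(3), 2007.

\bibitem{DM} I. Dinur and P. Manurangsi. ETH-hardness of approximating 2-CSPs and directed Steiner network. In \emph{ITCS}, 2018. arXiv:1805.03867.

\bibitem{Dughmi} S. Dughmi. On the hardness of signaling. In \emph{FOCS}, 2014. arXiv:1402.4194.

\bibitem{Feige} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45(4), 1998.

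\bibitem{Golowich} N. Golowich. The fine-grained complexity of approximate Nash equilibrium and free games. arXiv:2609.07136, 2026.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{GR} V. Guruswami and X. Ren. Almost optimal FPT inapproximability for $k$-SetCover. arXiv:2609.19685, 2026.

\bibitem{HH} R. H\"aggkvist and P. Hell. Universality of $A$-mote graphs. \emph{European J. Combin.}, 14(1), 1993.

\bibitem{Lin} B. Lin. Constant approximating $k$-clique is W[1]-hard. In \emph{STOC}, 2021.

\bibitem{LZ} B. Lin and X. Zheng. Near-logarithmic inapproximability of parameterized set cover. arXiv:2609.19623, 2026.

\bibitem{LRSZ} D. Lokshtanov, M. S. Ramanujan, S. Saurabh, and M. Zehavi. Parameterized complexity and approximability of directed odd cycle transversal. In \emph{SODA}, 2020.

\bibitem{MIT} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

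\bibitem{Raz} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27(3), 1998.

\bibitem{Rubinstein} A. Rubinstein. Honest signaling in zero-sum games is hard, and lying is even harder. In \emph{ICALP}, 2017. arXiv:1510.04991.

\bibitem{SH} R. E. Stearns and H. B. Hunt III. Power indices and easier hard problems. \emph{Math. Systems Theory}, 23, 1990.

\bibitem{Young} N. E. Young. Randomized rounding without solving the linear program. In \emph{SODA}, 1995.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:csp}}\label{app:csp}

Here \emph{bounded} means bounded by a computable function of $k$ and $\eta$. We take $N$ large compared with all bounded quantities.

A filter which excludes $L$ given items will carry a certificate that it cannot exclude much of a satisfying labeling. The certificates of \cite{GR} use about $\log L$ bits per item. We reduce this to a bounded number of bits by making the items overlap sparsely.

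\subsection{The Construction}

Identify the alphabet with $\FF_N$. Let $q=\lceil5/\eta\rceil$, and call the elements of $Z=\{1,\dots,q\}^k\subseteq\FF_N^k$ \emph{points}. A \emph{block} for $\{i,j\}\in E$ is a $q\times q$ grid of points obtained by fixing all coordinates other than $i$ and $j$. There are $B=|E|q^{k-2}$ blocks.

An \emph{entry} is a triple in $[N]\times Z\times\FF_N$, consisting of a name, a point and a value. Given a name $\nu$, a block $P$ for $\{i,j\}$, an allowed label pair $(a_i,a_j)$, and $a_0\in\FF_N$, form the \emph{candidate}
\[ \{(\nu,z,a_0+a_iz_i+a_jz_j):z\in P\}. \]
Each candidate becomes an item independently with probability $N^{-1/(2B)}$, and each item is its own class. There are at most $BN^4\le N^5$ items.

The answers are vectors in $\ZZ_2^B$, with one coordinate for each block. A probe assigns an independent uniform bit to every item. An item on block $P$ accepts the answers whose $P$-coordinate equals its bit. Items on distinct blocks always agree. Among any $B+1$ items, two share a block, so these items fail to agree with probability at least $1/2$.

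It remains to define the filters. Put $\Delta=16B$, $D=\Delta q^2$ and $r=|Z|$. Define palettes by
\[ \Lambda_0=Z\times[(Dq^2)^{r+1}],\qquad\Lambda_{i+1}=\Lambda_i\times2^{2^{\Lambda_i}},\qquad\Lambda=\Lambda_r. \]
Let $C=\max\{k^2q^k,\ q^2\lceil\log|\Lambda|\rceil\}$, and recall that $L=\lfloor(\log N)/C\rfloor$.

A \emph{pattern} on a block $P$ is a map $P'\to\Lambda$, where $P'\subseteq P$ omits at most $q$ points. Two blocks share at most $q$ points, so $P'$ determines $P$. A \emph{template} is a set of patterns. It is \emph{legal} if, for every map $\tau:Z\to\Lambda$, there are at most $(\zeta+\eta)B$ blocks on which $\tau$ extends a pattern of the template. There are boundedly many templates, and legality can be checked by exhaustive search.

Draw $N^2$ independent uniform colorings of the entries with colors in $\Lambda$. For each such coloring $\chi$ and each legal template $\T$, create a filter as follows. Under $\chi$, an item on block $P$ defines a map $P\to\Lambda$. The item passes the filter if this map extends no pattern of $\T$. There are at most $N^3$ filters.

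\subsection{Completeness}

Let $a_1,\dots,a_k$ be a satisfying labeling, and put $f(z)=\sum_ia_iz_i$. For each name $\nu$, the restrictions of $f$ to the blocks give $B$ candidates. These all become items with probability $N^{-1/2}$, independently across the $N$ names. So with probability $1-o(1)$ this happens for some name $\nu$.

Let $\mu$ be uniform on those $B$ items. They lie on distinct blocks, so they agree on every probe. For a filter $(\chi,\T)$, apply legality to $\tau(z)=\chi(\nu,z,f(z))$. It shows that at most $(\zeta+\eta)B$ of these items fail the filter. The system is thus $(1-\zeta-\eta)$-complete.

\subsection{Soundness}

Suppose the 2-CSP has value at most $\zeta$. We must show that every set of at most $L$ items is excluded by some filter.

\begin{prop}\label{prop:random}
With probability $1-o(1)$, both of the following hold.
\begin{enumerate}
\item[(i)] For every set $X$ of entries with $1\le|X|\le\log N$, fewer than $\Delta|X|$ items have more than $q$ entries in $X$.
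\item[(ii)] Every assignment of colors to at most $q^2L$ entries extends to one of the sampled colorings.
\end{enumerate}
\end{prop}

\begin{proof}
A line contains at most $q$ points of a block. So any $q+1$ entries of a candidate include three whose points are affinely independent, and these three determine the candidate. Hence at most $|X|^3\le N^{1/(4B)}$ candidates have more than $q$ entries in $X$. The probability that $\Delta|X|$ of them become items is at most
\[ \big(N^{1/(4B)}N^{-1/(2B)}\big)^{\Delta|X|}=N^{-4|X|}. \]
There are at most $N^3$ entries, so a union bound over $X$ proves (i).

For (ii), a random coloring extends a given assignment with probability at least $|\Lambda|^{-q^2L}\ge1/N$. All $N^2$ colorings fail with probability at most $e^{-N}$, and there are only $e^{O(\log^2N)}$ assignments.
\end{proof}

Assume (i) and (ii), and fix a set $S$ of at most $L$ items.

\begin{prop}\label{prop:cores}
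One can delete at most $q$ entries from each item of $S$, leaving its \emph{core}, so that every entry lies in at most $D$ cores.
\end{prop}

\begin{proof}
Suppose $S$ is nonempty. Let $X$ be the set of entries which lie in more than $D$ items of $S$. Then $|X|\le q^2|S|/D=|S|/\Delta$. By (i), some item $I\in S$ has at most $q$ entries in $X$. Let its core be $I\setminus X$, remove $I$ from $S$, and repeat with $X$ recomputed. When an entry is first placed in a core, it lies in at most $D$ of the current items. It therefore ends up in at most $D$ cores.
\end{proof}

Call two entries adjacent if they share a core. This graph has degree at most $Dq^2$. Greedy coloring gives a map $\chi_0$ from the entries of the cores to $\Lambda_0$ with two properties. It records the point of each entry, and it gives different colors to distinct entries at distance at most $r$. Define
\[ \chi_{i+1}(e)=\big(\chi_i(e),\ \{\chi_i(Q):Q\text{ is a core containing }e\}\big), \]
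where $\chi_i(Q)$ is the set of colors of the entries of $Q$. Under $\chi_r$, each core defines a pattern. Let $\T$ be the set of these patterns.

\begin{prop}\label{prop:legal}
The template $\T$ is legal.
\end{prop}

\begin{proof}
Let $\tau:Z\to\Lambda$ extend patterns of $\T$ on a set $\cP$ of blocks. For each $P\in\cP$, fix one such pattern and call its domain $P'$. We first construct a map $\phi$ which sends each point of these domains to an entry at that point, so that every $\phi(P')$ is a core.

For a point $z$ in one of the domains, $\tau(z)$ is a $\chi_r$-color. It therefore determines a $\chi_i$-color $\tau_i(z)$ for each $i\le r$. The following holds for $i<r$.
\begin{quote}
$(*)$ If $z\in P'$ and $\chi_{i+1}(e)=\tau_{i+1}(z)$, then $e$ lies in a core $Q$ with $\chi_i(Q)=\tau_i(P')$.
\end{quote}
Indeed, the core which defines the pattern on $P'$ has color set $\tau_i(P')$, and its entry at $z$ has the same $\chi_{i+1}$-color as $e$.

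Treat each connected component of the hypergraph $\{P':P\in\cP\}$ separately. List its points as $z_0,z_1,\dots$, so that each point after the first shares a domain with an earlier one. We choose entries $\phi(z_j)$ with $\chi_{r-j}(\phi(z_j))=\tau_{r-j}(z_j)$. For $j=0$, take any entry of color $\tau(z_0)$. For $j>0$, apply $(*)$ with $i=r-j$ to the image of an earlier point which shares a domain with $z_j$, and take the entry of $Q$ at $z_j$.

A component has at most $r$ points. So every chosen entry $\phi(z)$ has $\chi_1$-color $\tau_1(z)$, and any two entries chosen for one component are within distance $r-1$. Now take $z\in P'$. By $(*)$, the entry $\phi(z)$ lies in a core $Q$ with $\chi_0(Q)=\tau_0(P')$. For each $z'\in P'$, the entry of $Q$ at $z'$ and the entry $\phi(z')$ have the same $\chi_0$-color and are within distance $r$. They are therefore equal, and $\phi(P')=Q$.

Let $f(z)$ be the value of the entry $\phi(z)$, and set $f(z)=0$ wherever $\phi$ is undefined. On each $P'$, the function $f$ is affine, and its two slopes form an allowed label pair. Choose $z\in Z$ uniformly, and give variable $i$ the label $f(z+\mathbf e_i)-f(z)$, where $\mathbf e_i$ is the $i$th unit vector.

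If $P\in\cP$ is a block for $\{i,j\}$, then all but at most $5q$ points $z\in P$ have $z,z+\mathbf e_i,z+\mathbf e_j\in P'$. For these points the labeling satisfies the constraint $\{i,j\}$. The expected fraction of satisfied constraints is thus at least $(1-5/q)|\cP|/B$. This is at most $\zeta$, so $|\cP|/B\le\zeta+5/q\le\zeta+\eta$.
\end{proof}

By (ii), some sampled coloring $\chi$ extends $\chi_r$. The filter $(\chi,\T)$ excludes every item of $S$. The filters are therefore $(L,1)$-evasive, which proves Lemma~\ref{lem:csp}. \qed

\section{Proof of Theorem~\ref{thm:np}}\label{app:np}

Consider 3CNF formulas in which each clause has three distinct variables and each variable occurs in five clauses. For some constant $\xi'>0$, it is NP-hard to distinguish satisfiable formulas of this kind from those in which every assignment violates a $\xi'$ fraction of the clauses \cite{Feige}.

Define a two-prover game as follows. The first prover receives a uniform clause, and returns an assignment satisfying it together with a mask $s\in\ZZ_2$. The second receives a uniform variable of that clause and a uniform bit $r$, and returns $\omega\in\ZZ_2$. They win if $\omega-s$ equals $r$ times the first prover's value for that variable. Each prover's question is uniformly distributed.

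A deterministic second prover defines an assignment, which gives each variable the difference of his answers for $r=1$ and $r=0$. On a clause violated by this assignment, at least one of the six possible questions loses. In the negative case, the value of the game is thus at most $1-\xi'/6$. Fix $\eta>0$. By Raz's theorem \cite{Raz}, a constant number $h$ of parallel repetitions lowers the value to at most $\eta$. Let $Q_1$ and $Q_2$ be the question sets of the repeated game.

Build a win-lose game of polynomial size. Its rows are the first prover's question-answer pairs, and its states are the second prover's. Its columns are the pairs $(a,b)\in Q_1\times Q_2$ which can be asked together. The payoff is $1$ if the row has question $a$, the state has question $b$, and the two answers win.

Suppose the formula is satisfiable. Fix a satisfying assignment, and let $\alpha_b\in\ZZ_2^h$ be the corresponding answer to $b$ when all masks are zero. In state $(b,\omega)$, announce $s=\omega-\alpha_b$. This signal is independent of $b$. The row player picks a uniform question, and answers with the satisfying assignment and the masks $s$. Hence $\OPT\ge1/(|Q_1||Q_2|)$.

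In the negative case, fix a posterior $x$ and a row strategy $y$. Write $x(b)$ and $y(a)$ for their marginals on questions. Their conditional distributions on answers, chosen arbitrarily where undefined, form a pair of prover strategies. Let $W(a,b)$ be the probability that these strategies win on $(a,b)$. Column $(a,b)$ then pays $x(b)\,y(a)\,W(a,b)$.

For a random pair of questions, these three factors have expectations $1/|Q_2|$, $1/|Q_1|$, and at most $\eta$. By Markov's inequality, some column has each factor at most four times the corresponding bound. Hence $\OPT\le64\eta/(|Q_1||Q_2|)$. Since $\eta$ was arbitrary, the theorem follows. \qed

\end{document}
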